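\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\zz}{\mathbf Z}
\newcommand{\qq}{\mathbf Q}
\newcommand{\nn}{\mathbf N}
\newcommand{\cc}{\mathbf C}
\newcommand{\opA}{\mathsf A}
\newcommand{\opB}{\mathsf B}
\newcommand{\cone}{\mathcal C}
\newcommand{\pos}{\mathcal P}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Green functions of spetsial groups]{Exterior powers and the Green functions of the imprimitive spetsial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
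The Lusztig-Shoji algorithm for Green functions can be run for any spetsial complex reflection group $W$, with families of characters in place of nilpotent orbits. Its output is a priori made of rational functions, which Geck and Malle expected to be polynomials. We prove this for the two infinite series $G(e,1,n)$ and $G(e,e,n)$.

The proof tensors the orthogonality formula with the exterior powers of the reflection representation $V$, and it gives a closed formula for the Green functions. For $G(e,1,n)$ we show that they are characters of graded representations.

In the last part of the paper we find the occurrences of $\wedge^j V$ in these representations. They obey a product formula of the kind known in Springer theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite complex reflection group acting on a space $V$ of dimension $n$, with degrees $d_1,\dots,d_n$ and with $N$ reflections. Let $\hat W$ be the set of its irreducible characters, and let $R(W)$ be the character ring with coefficients in $\qq(q)$ and inner product $\langle\cdot,\cdot\rangle$. For $\chi\in\hat W$, let $b(\chi)$ be the least degree in which $\chi$ occurs in the symmetric algebra $S^*(V)$.

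Assume that $W$ is spetsial \cite{malle:spetses}. Then $\hat W$ is divided into families, each stable under complex conjugation, and there is an integer $a(\chi)$ that is constant on each family. Every family contains exactly one character with $b(\chi)=a(\chi)$, called special. The irreducible spetsial groups are the symmetric groups, the groups $G(e,1,n)$ and $G(e,e,n)$, and finitely many primitive groups.

For $\psi,\psi'\in\hat W$ put
\begin{equation}\label{omega}
\omega_{\psi,\psi'}=q^N\prod_{i=1}^n(q^{d_i}-1)\cdot\frac1{|W|}\sum_{w\in W}\frac{\psi(w)\psi'(w)}{\det(q-w)}.
\end{equation}
This is $q^N$ times the fake degree of $\psi\otimes\psi'\otimes\overline{\det}$. List the families so that $a$ is nondecreasing. The Lusztig-Shoji algorithm looks for \emph{Green functions} $Q_\chi\in R(W)$ and scalars $\Lambda_{\chi,\chi'}\in\qq(q)$ such that
\begin{equation}\label{orth}
\omega_{\psi,\psi'}=\sum_{\chi,\chi'\in\hat W}\Lambda_{\chi,\chi'}\langle Q_\chi,\psi\rangle\langle Q_{\chi'},\psi'\rangle .
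\end{equation}
It is required that $Q_\chi-q^{a(\chi)}\chi$ involve only families listed before that of $\chi$, and that $\Lambda_{\chi,\chi'}=0$ unless $\chi$ and $\chi'$ lie in one family.

For a Weyl group, Equation \ref{orth} is the orthogonality formula of Springer theory with the nilpotent orbits gathered into special pieces. For most other $W$ no such variety is known, and nothing obvious makes the denominators cancel. Geck and Malle \cite{gm} conjectured that they do cancel for Coxeter groups. On the evidence of computer calculations they extended the algorithm, and the expectation, to spetsial groups.

\begin{conjecture}[\cite{gm}; see also \cite{shoji:I}, \cite{achar}]\label{conj}
For spetsial $W$, all $\langle Q_\chi,\psi\rangle$ and all $\Lambda_{\chi,\chi'}$ lie in $\zz[q]$.
\end{conjecture}

For Coxeter groups this is known by \cite{gm} and, in types $B_n$ and $D_n$, by Shoji \cite{shoji:gm}. Shoji \cite{shoji:I}, \cite{shoji:II} then described the Green functions of $G(e,p,n)$ by Hall-Littlewood functions whose coefficients are rational functions. Polynomiality and positivity have since been proved for a different system, the one attached to \emph{limit symbols}, where every block is a single character and the order is not that of the families \cite{shoji:limit}, \cite{fi}, \cite{hu}. As far as we know, Conjecture \ref{conj} has remained open for both infinite series when $e\ge3$ and $n$ is arbitrary. Our main result is

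\begin{theorem}\label{main}
Conjecture \ref{conj} holds for $G(e,1,n)$ and $G(e,e,n)$, for all $e\ge 2$ and all $n$. Moreover $\langle Q_\chi,\psi\rangle$ is divisible by $q^{a(\psi)}$. For $G(e,1,n)$ its coefficients are nonnegative.
\end{theorem}

The method has a parallel in Sommers' proof \cite{sommers} of the Lehrer-Shoji conjecture \cite{ls}. He inserts the exterior powers of $V$ into the orthogonality formula, and then uses triangularity and a bound on degrees. We use exterior powers to find the Green functions themselves. Their alternating sum inverts the matrix $(\omega_{\psi,\psi'})$, so Equation \ref{orth} becomes a second triangularity condition (Section \ref{sec:orth}). In Section \ref{sec:formula} we write down polynomials satisfying both conditions. Theorem \ref{main} is proved in Sections \ref{sec:poly} and \ref{sec:pos}.

With Theorem \ref{main} in hand, Sommers' argument applies in its original form. Let $\chi^\lambda$ be the character of $G(e,1,n)$ attached to the $e$-tuple of partitions $\lambda$. Write $l(\nu)$ for the number of parts of $\nu$, and put
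$$k(\lambda)=\max\{l(\lambda^{(0)})-1,\ l(\lambda^{(1)}),\dots,l(\lambda^{(e-1)})\}.$$

\begin{theorem}\label{wedge}
Let $W=G(e,1,n)$ with $e\ge2$, and let $\chi=\chi^\lambda$. If $\chi$ is special, then
$$\sum_{j=0}^n\langle Q_\chi,\wedge^jV\rangle y^j=\prod_{j=0}^{k(\lambda)-1}(1+yq^{1+ej}).$$
If $\chi$ is not special, then no $\wedge^jV$ occurs in $Q_\chi$.
\end{theorem}

\section{The orthogonality formula and exterior powers}\label{sec:orth}

\subsection{}
Put $t=q^{-1}$ and
$$E=\sum_{j=0}^n(-t)^j\wedge^jV^*,\qquad\text{so that}\quad E(w)=\det(1-tw^{-1}).$$
We use the symmetric form $(f,g)=|W|^{-1}\sum_wf(w)g(w)$, and write $\bar f(w)=f(w^{-1})$. Let $\Omega=(\omega_{\psi,\psi'})$ and $\gamma=q^{N-n}\prod_i(q^{d_i}-1)$. Then $\omega_{\psi,\psi'}=\gamma\,(\psi,\psi'/\bar E)$. Since $\sum_{\psi}(f,\psi)(\bar\psi,g)=(f,g)$, the entries of $\Omega^{-1}$ are
$$\gamma^{-1}(\bar\psi,\bar E\bar\psi')=\gamma^{-1}(\psi,E\psi').$$
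Let $P$ be the matrix with entries $P_{\psi,\chi}=\langle Q_\chi,\psi\rangle$. Equation \ref{orth} reads $\Omega=P\Lambda P^{T}$, and so it is equivalent to
\begin{equation}\label{inverse}
(\Lambda^{-1})_{\chi,\chi'}=\gamma^{-1}(Q_\chi,EQ_{\chi'}).
\end{equation}
There is at most one solution. Indeed, if $(P_1,\Lambda_1)$ is another, then $P^{-1}P_1\Lambda_1=\Lambda(P_1^{-1}P)^T$. The two sides are block triangular in opposite senses, so $P^{-1}P_1$ is block diagonal. Its diagonal blocks are identity matrices.

\subsection{}
Let $\preceq$ be a partial order on the families such that $a$ strictly decreases as one goes up. We apply it to characters through their families.

\begin{lemma}\label{criterion}
Suppose that for each $\chi\in\hat W$ we have $H_\chi\in R(W)$ such that
\begin{enumerate}
\item $H_\chi-\chi$ involves only characters $\psi\succ\chi$;
\item $EH_\chi$ involves only characters $\psi\preceq\chi$.
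\end{enumerate}
Then $Q_\chi=q^{a(\chi)}H_\chi$.
\end{lemma}

\begin{proof}
If $(H_\chi,EH_{\chi'})\ne0$, there is a $\psi$ with $\chi\preceq\psi$ and $\bar\psi\preceq\chi'$. Hence $\chi\preceq\chi'$. The expression is symmetric in $\chi$ and $\chi'$, so they lie in one family. Thus Equation \ref{inverse} defines a block diagonal matrix $\Lambda$.
\end{proof}

\section{A formula for the Green functions}\label{sec:formula}

In this section $e\ge1$, and rows are indexed by $i\in\zz/e$.

\subsection{Notation on symbols}\label{symbols}
Fix a \emph{charge} $c=(c_0,\dots,c_{e-1})\in\zz^e$. The \emph{symbol} of an $e$-partition $\lambda=(\lambda^{(0)},\dots,\lambda^{(e-1)})$ has the entry
$$x_p=\lambda^{(i)}_j-j+c_i$$
at the position $p=(i,j)$, for $j\ge1$. Row $i$ is the set of entries at the positions $(i,j)$. For $m\in\zz$ put
$$\Phi_m(\lambda)=\sum_p\max(x_p-m,0).$$
For $e$-partitions of the same size and charge, write $\lambda\preceq\mu$ if $\Phi_m(\lambda)\le\Phi_m(\mu)$ for all $m$. Equality for all $m$ means that the two symbols have the same entries with the same multiplicities. We then call them \emph{similar}. We write $\lambda\prec\mu$ if $\lambda\preceq\mu$ and the symbols are not similar.

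Fix $m_0\le\min_ic_i-n$. For every $e$-partition of $n$, the positions with $x_p\ge m_0$ form the same finite set $\pos$, and they carry all the nonzero parts. By the usual criterion for majorization, $\lambda\preceq\mu$ holds if and only if, for each $k$, the $k$ largest entries of $\mu$ have at least as large a sum as those of $\lambda$. For $x\in\zz^{\pos}$ let
$$A(x)=\sum_{\{p,p'\}\subset\pos}\min(x_p,x_{p'})=\min_\rho\sum_p\rho(p)x_p,$$
where $\rho$ runs over the numberings of $\pos$ by $0,1,2,\dots$. The minimum is attained when $\rho$ lists the entries in weakly decreasing order. Define
$$a(\lambda)=A(x(\lambda))-A(x(\emptyset))\ge0.$$
Since $A(x)$ is the sum over $k\ge1$ of the total of all but the $k$ largest entries, $\lambda\prec\mu$ implies $a(\lambda)>a(\mu)$.

Let $n(\lambda)=\sum_{i,j}(j-1)\lambda^{(i)}_j$. For a bijection $\pi:\zz/e\to\{0,\dots,e-1\}$, put
$$\beta_\pi(\lambda)=e\,n(\lambda)+\sum_i\pi(i)|\lambda^{(i)}|.$$

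\begin{lemma}\label{abound}
We have $a(\lambda)\le\beta_\pi(\lambda)$ if $c=0$, and also if $c=(1,0,\dots,0)$ and $\pi(0)=0$.
\end{lemma}

\begin{proof}
In both cases the numbering $\rho(i,j)=e(j-1)+\pi(i)$ lists $x(\emptyset)$ in weakly decreasing order. So $a(\lambda)\le\sum\rho(i,j)\lambda^{(i)}_j$.
\end{proof}

\subsection{Representations of $W$}\label{reps}
Let $\delta$ be the character of $G(e,1,n)$ given by the product of the nonzero entries of a matrix, so that $\det=\delta\otimes\sgn$. Then $\chi^\lambda$ is induced from $\boxtimes_i(\delta^i\otimes\chi^{\lambda^{(i)}})$. We identify it with the product of Schur functions
$$s_\lambda=\prod_is_{\lambda^{(i)}}[X_i]$$
in $e$ alphabets; see \cite[Ch.~I, App.~B]{macdonald}. The $k$th power sum in $X_i$ corresponds to the class function equal to $k\zeta^i$ on a $k$-cycle whose entries have product $\zeta$, and to zero elsewhere. Such a cycle contributes the factor $1-t^k\zeta^{-1}$ to $E$. Therefore multiplication by $E$ is the plethystic substitution
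$$M:\ X_i\mapsto X_i-tX_{i-1}.$$

We need the following facts from \cite{malle:degrees}. For $G(e,1,n)$ with $e\ge2$, take $c=(1,0,\dots,0)$. The families are the similarity classes, $a(\chi^\lambda)=a(\lambda)$, and $b(\chi^\lambda)=\beta_\pi(\lambda)$ for $\pi(i)=i$. The multiplicity of $\chi^\lambda$ in that degree of $S^*(V)$ is one.

For $G(e,e,n)=\ker\delta$, take $c=0$. Each constituent of the restriction of $\chi^\lambda$ has $a$-value $a(\lambda)$. The constituents coming from one similarity class form a family, with one exception: if all the $\lambda^{(i)}$ are equal, each constituent is a family by itself.

\subsection{The functions $H_\lambda$}
For $\alpha\in\zz^{\pos}$, let $s_\alpha$ be the product over the rows of the Jacobi-Trudi determinants. It is either zero or $\pm s_\mu$. In the second case the entries of $\mu$ are the numbers $\alpha_{(i,j)}-j+c_i$, rearranged within each row.

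An \emph{arrow} of $\lambda$ is a pair $(p,p')$ of positions in $\pos$ such that $p'$ is in some row $i$, $p$ is in row $i-1$, and $x_p\ge x_{p'}$. The raising operator $R_{p,p'}$ adds $1$ to $\alpha_p$ and subtracts $1$ from $\alpha_{p'}$. Let $f$ be the number of integers $m\ge m_0$ that occur in all $e$ rows. Define
\begin{equation}\label{Hdef}
H_\lambda=(1-t^e)^f\prod_{\text{arrows}}\frac1{1-tR_{p,p'}}\;s_\lambda=\sum_\mu K_{\mu,\lambda}(t)\,s_\mu .
\end{equation}
As usual, the product is expanded before it is applied to the index $\lambda$. Raising operator formulas with a total order on the positions appear in \cite{shoji:I}. The point of Equation \ref{Hdef} is that equal entries are left unordered.

\begin{proposition}\label{upper}
We have $K_{\lambda,\lambda}=1$. For $\mu\ne\lambda$, $K_{\mu,\lambda}$ is zero unless $\mu\succ\lambda$, and then it lies in $\zz[t]$ and has degree at most $a(\lambda)-a(\mu)$.
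\end{proposition}

\begin{proof}
Along a directed cycle of arrows all entries are equal. So there are exactly $f$ such cycles. They are disjoint, each has length $e$, and the product of the operators on each is the identity. The factor $(1-t^e)^f$ therefore removes exactly those monomials in the $R_{p,p'}$ whose support contains a cycle.

Take one of the remaining monomials, of degree $u$. Suppose it carries $x=x(\lambda)$ to $x'$ and contributes $\pm t^us_\mu$. Its support has no cycle. So there is a numbering $\rho$ that lists $x$ in weakly decreasing order and has $\rho(p)<\rho(p')$ for every arrow $(p,p')$ in the support. For each $k$, the sum over the first $k$ positions is at least as large for $x'$ as for $x$. Hence $\mu\succeq\lambda$. Also
$$A(x')\le\sum_p\rho(p)x'_p\le A(x)-u,$$
so $u\le a(\lambda)-a(\mu)$. In particular $\mu\succ\lambda$ if $u>0$, and only finitely many monomials contribute.
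\end{proof}

\subsection{Adding the largest entries}\label{operators}
Write $\Exp[zX]=\sum_j\mathsf h_j[X]z^j$, so that $\Exp[-zX]=\sum_j\mathsf e_j[X](-z)^j$. Let $T\subset\zz/e$. Take a variable $z_i$ for each $i\in T$. Set $v_i=1/z_i$ for $i\in T$ and $v_i=0$ otherwise. Define
$$\opA_T(z)g=\kappa_T\prod_{i\in T}\Exp[z_iX_i]\cdot g[X_i-v_i+tv_{i-1}],\qquad
\kappa_T=\prod_{i,\,i-1\in T}\frac1{1-tz_i/z_{i-1}},$$
where the substitution is made in all $e$ alphabets. We work with power series in $t$. When $T$ has one element, these are the quiver currents of Orr and Shimozono \cite{os}, which extend Jing's operators \cite{jing}.

Let $\lambda_{<m}$ be the $e$-partition whose symbol consists of the entries of $\lambda$ less than $m$. Its charge is lowered accordingly. Let $T$ be the set of rows of $\lambda$ containing $m$, and let $\alpha_i$ be the part with entry $m$ in row $i\in T$. Let $\opA_m$ be the coefficient of $\prod z_i^{\alpha_i}$ in $\opA_T(z)$, multiplied by $1-t^e$ if $T=\zz/e$. Then
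\begin{equation}\label{recursion}
H_{\lambda_{<m+1}}=\opA_mH_{\lambda_{<m}},\qquad H_{\lambda_{<m_0}}=1 .
\end{equation}
To see this, apply the series $\opA_T(z)$ for $m=m_0,m_0+1,\dots$ to $1$, using a variable $z_p$ for each $p\in\pos$. The result is $\prod_p\Exp[z_pX_{i(p)}]$, where $i(p)$ is the row of $p$, times two kinds of factors. There is a factor $1-z_{p'}/z_p$ for each pair in one row with $x_p>x_{p'}$; these give the generating function of the $s_\alpha$. There is also a factor $(1-tz_{p'}/z_p)^{-1}$ for each arrow. This is Equation \ref{Hdef}. If all the $\alpha_i$ are zero then $\opA_m1=1$, so $H_\lambda$ does not depend on $m_0$.

\begin{proposition}\label{lower}
$MH_\lambda$ involves only $s_\mu$ with $\mu\preceq\lambda$.
\end{proposition}

\begin{proof}
Let $S^{(i)}(z)g=\Exp[zX_i]\,g[X_i-1/z]$ be Bernstein's operator on the alphabet $X_i$. Its coefficient $S^{(i)}_\alpha$ prepends $\alpha$ to the $i$th partition \cite[I.5, Ex.~29]{macdonald}. On symbols, it inserts one new entry into row $i$, with a sign for sorting, and it gives zero if that entry is already present. Put
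$$\opB_T(z)g=\prod_{i\in T}S^{(i)}(z_i)\Big(\prod_{i\in T}\Exp[-tz_iX_{i-1}]\cdot g\Big).$$
Carrying out the substitutions gives
$$\opB_T(z)g=\kappa_T\prod_{i\in T}\Exp[z_i(X_i-tX_{i-1})]\cdot g[X_i-v_i].$$
Hence $\opB_T(z)M=M\opA_T(z)$. By Equation \ref{recursion}, $MH_{\lambda_{<m+1}}$ is obtained from $MH_{\lambda_{<m}}$ by applying
\begin{equation}\label{Bop}
\sum_{(j_i)\in\nn^T}\ \prod_{i\in T}S^{(i)}_{\alpha_i-j_i}\circ\prod_{i\in T}(-t)^{j_i}\mathsf e_{j_i}[X_{i-1}],
\end{equation}
and multiplying by $1-t^e$ if $T=\zz/e$.

We use induction on $m$. Let $\mu\preceq\lambda_{<m}$. Then $\Phi_{m-1}(\mu)=0$, so all entries of $\mu$ are less than $m$. By Pieri's rule, a term of \eqref{Bop} acts on the symbol of $\mu$ in two steps. First, for each $i\in T$, it raises $j_i$ different entries of row $i-1$ by one. Then it inserts $m-j_i$ into row $i$ for each $i\in T$. Call the result $\mu'$.

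Fix $k$ and let $\phi(x)=\max(x-k,0)$. Fix $i$, put $j=j_i$, and let $b_1>\dots>b_j$ be the entries raised in row $i-1$. They are distinct and less than $m$, so $b_r\le m-r$. By convexity,
$$\phi(m-j)+\sum_{r=1}^j\big(\phi(b_r+1)-\phi(b_r)\big)\le\phi(m-j)+\sum_{r=1}^j\big(\phi(m-r+1)-\phi(m-r)\big)=\phi(m).$$
Summing over $i\in T$ gives
\begin{equation}\label{step}
\Phi_k(\mu')\le\Phi_k(\mu)+|T|\phi(m)\le\Phi_k(\lambda_{<m})+|T|\phi(m)=\Phi_k(\lambda_{<m+1}).
\end{equation}
Thus $\mu'\preceq\lambda_{<m+1}$.
\end{proof}

For $G(e,e,n)$ we need one diagonal coefficient.

\begin{lemma}\label{degenerate}
Let $c=0$ and $\lambda=(\nu,\dots,\nu)$. The coefficient of $s_\lambda$ in $MH_\lambda$ is $b_\nu(t^e)$, where $b_\nu$ depends on $\nu$ but not on $e$.
\end{lemma}

\begin{proof}
Each $T$ is empty or all of $\zz/e$, and no other symbol is similar to $\lambda_{<m}$. By \eqref{step}, only $\mu=\lambda_{<m}$ can give $\mu'=\lambda_{<m+1}$. Let $T=\zz/e$. Comparing the sizes of the partitions in each row shows that all the $j_i$ have a common value $j$. The rows of $\mu'$ are then correct exactly when $m-1,\dots,m-j$ are entries of $\lambda$ and are the entries raised. In that case each insertion has the sign $(-1)^j$. So this step multiplies the coefficient by $(1-t^e)\sum_jt^{ej}$, where the range of $j$ depends only on $\nu$ and $m$.
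\end{proof}

\section{Establishing Conjecture \ref{conj} in $G(e,1,n)$ and $G(e,e,n)$}\label{sec:poly}

From now on $e\ge2$. In both series we will show that
\begin{equation}\label{goal}
Q_\chi=q^{a(\chi)}\sum_\psi K_{\psi,\chi}(q^{-1})\,\psi,\qquad K_{\psi,\chi}\in\zz[t],\quad\deg K_{\psi,\chi}\le a(\chi)-a(\psi).
\end{equation}
This gives the polynomiality of $\langle Q_\chi,\psi\rangle$ and its divisibility by $q^{a(\psi)}$.

\subsection{The group $G(e,1,n)$}
Take $c=(1,0,\dots,0)$. Propositions \ref{upper} and \ref{lower} verify the two conditions of Lemma \ref{criterion}. Hence
\begin{equation}\label{answer}
Q_{\chi^\lambda}=q^{a(\lambda)}H_\lambda\big|_{t=q^{-1}},
\end{equation}
and \eqref{goal} follows from Proposition \ref{upper}.

For example, take $G(3,1,2)$, and write $\chi_{ijk}$ for the character whose three partitions are single rows of lengths $i,j,k$. The symbol of $\chi_{011}$ has the entry $0$ in all three rows, and $a=3$. The three arrows between these entries form a cycle, and Equation \ref{Hdef} gives
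$$Q_{\chi_{011}}=\chi_{200}+q(\chi_{110}+\chi_{002})+q^2(\chi_{101}+\chi_{020})+q^3\chi_{011}.$$
Here $\chi_{200}$ is trivial and $\chi_{110}=V$.

\subsection{The group $G(e,e,n)$}
Let $W'=G(e,e,n)$ and $W=G(e,1,n)$, and take $c=0$. We descend from $W$ by Clifford theory, as in \cite{stembridge} and \cite{shoji:II}.

Let $\eta$ be a character of $W/W'$, of order $d$. We have $\chi^\lambda\otimes\eta=\chi^\lambda$ if and only if $\lambda$ consists of $d$ copies of an $(e/d)$-partition $\lambda^\flat$ of $n/d$. In that case choose an intertwiner $J_\eta$ from $\chi^\lambda$ to $\chi^\lambda\otimes\eta$, and put $\Delta_{\lambda,\eta}(w)=\tr(J_\eta w)$. The $J_\eta$ form a basis of the commutant of $W'$. So, as functions on $W'$, the $\Delta_{\lambda,\eta}$ have the same span as the constituents of $\chi^\lambda$.

The function $\Delta_{\lambda,\eta}$ vanishes at $w$ unless $\eta$ is trivial on the centralizer of $w$ in $W$. This forces each cycle of $w$ to have length divisible by $d$, and the product of its entries to be an $(e/d)$th root of unity. For such $w$, let $w^\flat\in G(e/d,1,n/d)$ have the same cycle products, with the lengths divided by $d$. Then $\det(1-tw^{-1})=\det(1-t^d(w^\flat)^{-1})$. For a suitable choice of the $J_\eta$,
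\begin{equation}\label{clifford}
\Delta_{\lambda,\eta}(w)=\epsilon_\eta(w)\,\chi^{\lambda^\flat}(w^\flat),
\end{equation}
where $\epsilon_\eta$ is supported on these $w$ and does not depend on $\lambda$. Indeed, $\chi^\lambda$ is induced from the representation $\boxtimes_{j=0}^{d-1}(U\otimes\eta^j)$ of $G(e,1,n/d)^d$, where $U$ is labelled by $\lambda^\flat$ followed by empty partitions. We may take for $J_\eta$ the map that rotates the $d$ factors. In the formula for an induced trace, every nonzero term is then $\tr(w^\flat,U)$ times a root of unity that does not depend on $U$.

Let $H_{\lambda^\flat}$ be the function of Section \ref{sec:formula} for $G(e/d,1,n/d)$ and charge zero. Define
$$H_{\lambda,\eta}(w)=\epsilon_\eta(w)\,H_{\lambda^\flat}(w^\flat)\big|_{t\mapsto t^d}
=\sum_{\mu^\flat}K_{\mu^\flat,\lambda^\flat}(t^d)\,\Delta_{\mu,\eta}(w).$$
Repeating a symbol $d$ times preserves $\preceq$ and multiplies differences of $a$-values by $d^2$. So by Proposition \ref{upper}, $H_{\lambda,\eta}-\Delta_{\lambda,\eta}$ involves only $\mu\succ\lambda$, with coefficients of degree at most $a(\lambda)-a(\mu)$. By Proposition \ref{lower} and Equation \ref{clifford}, $EH_{\lambda,\eta}$ involves only $\mu\preceq\lambda$.

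Write a constituent $\chi$ of $\chi^\lambda$ as $\sum_\eta u_\eta\Delta_{\lambda,\eta}$ with $u_\eta\in\cc$, and put $H_\chi=\sum_\eta u_\eta H_{\lambda,\eta}$. Order the families by declaring one to be below another when its symbols are strictly lower. The conditions of Lemma \ref{criterion} then hold, except possibly for (2) when $\lambda=(\nu,\dots,\nu)$. In that case Lemma \ref{degenerate} shows that $EH_{\lambda,\eta}$ equals $b_\nu(t^e)\Delta_{\lambda,\eta}$ plus strictly lower terms, with the same scalar for every $\eta$. So $EH_\chi$ equals $b_\nu(t^e)\chi$ plus strictly lower terms, and (2) holds there too.

So far the coefficients $K_{\psi,\chi}$ of $H_\chi$ lie in $\cc[t]$. For fixed $\chi$, those with $\psi\succ\chi$ solve the square linear system which says that no $\psi\succ\chi$ occurs in $EH_\chi$. This system has coefficients in $\zz[t]$, and its matrix is the identity modulo $t$. Hence the solution lies in $\zz[[t]]\cap\cc[t]=\zz[t]$. This proves \eqref{goal} for $W'$.

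\subsection{The matrix $\Lambda$}

\begin{lemma}\label{divide}
In both series, $\omega_{\psi,\psi'}$ is divisible by $q^{a(\psi)+a(\psi')}$.
\end{lemma}

\begin{proof}
Suppose that $q^{N+u}$ occurs in $\omega_{\psi,\psi'}$. Then $\chi^\lambda\otimes\chi^\mu\otimes\overline{\det}$ and $S^u(V)$ have a common constituent as representations of $G(e,1,n)$, for some $\chi^\lambda$ containing $\psi$ and some $\chi^\mu$ containing $\psi'$. For $G(e,e,n)$ this uses Frobenius reciprocity, which may require rotating the components of $\lambda$.

Now $\chi^\lambda$ occurs in a representation induced from a product of groups $G(e,1,h)$. There is one factor for each column of each $\lambda^{(i)}$, where $h$ is the height of the column, and it acts by $\delta^i\otimes\sgn$. The same holds for $\mu$.

By Mackey's formula we get two set partitions of $\{1,\dots,n\}$, one into the columns of $\lambda$ and one into the columns of $\mu$. Say that $k$ lies in a column of $\lambda^{(i_k)}$ and in a column of $\mu^{(i'_k)}$. Let $r_k\in\{0,\dots,e-1\}$ be the residue of $i_k+i'_k-1$. We also get a nonzero element of $S^u(V)$ on which the factor for each block of the common refinement acts by $\delta^{r_k}\otimes\sgn$, for $k$ in the block. On a block of size $h$ this needs degree at least $e\binom h2+hr_k$.

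There are $n(\lambda)$ pairs $\{k,k'\}$ lying in one column of $\lambda$, and $n(\mu)$ lying in one column of $\mu$. Let $\sigma$ be the number of pairs that do neither. By inclusion-exclusion,
\begin{equation}\label{count}
e\tbinom n2+u\ge e\,n(\lambda)+e\,n(\mu)+e\sigma+\sum_kr_k .
\end{equation}

Choose $k_0$ with $r_{k_0}$ minimal. Let $\pi(i)$ and $\pi'(i)$ be the residues of $i-i_{k_0}$ and $i-i'_{k_0}$. Then $\pi(i_k)+\pi'(i'_k)$ equals $r_k-r_{k_0}$ or $r_k-r_{k_0}+e$. In the second case both summands are nonzero, so the pair $\{k,k_0\}$ is counted by $\sigma$. Therefore
$$e\tbinom n2+u\ge\beta_\pi(\lambda)+\beta_{\pi'}(\mu).$$

For $G(e,e,n)$ we have $N=e\binom n2$, and Lemma \ref{abound} finishes the proof. For $G(e,1,n)$ we have $N=e\binom n2+(e-1)n$. If $e\ge3$, alter $\pi$ and $\pi'$ by moving row $0$ to first place. This raises the right side by at most $2n\le(e-1)n$, and Lemma \ref{abound} applies. If $e=2$, take $\pi(i)=\pi'(i)=i$ instead, and use $i_k+i'_k\le1+r_k$ in \eqref{count}.
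\end{proof}

By \eqref{goal}, the matrix $\tilde P$ with entries $q^{-a(\psi)}\langle Q_\chi,\psi\rangle$ is unitriangular over $\zz[q]$. By Lemma \ref{divide}, the matrix $\tilde\Omega$ with entries $q^{-a(\psi)-a(\psi')}\omega_{\psi,\psi'}$ is also over $\zz[q]$. Hence so is $\Lambda=\tilde P^{-1}\tilde\Omega(\tilde P^{-1})^T$. This proves Theorem \ref{main}, apart from its last sentence.

\section{Nonnegativity}\label{sec:pos}

We show that $K_{\mu,\lambda}\in\nn[t]$, for any charge. The method of reading raising operator series as affine Demazure characters is that of Blasiak, Morse and Pun \cite{bmp}. The extra difficulty here is the case $T=\zz/e$ of Equation \ref{recursion}.

\subsection{Demazure atoms}
Fix a large $L$. Take variables $\xi_p$, for $p\in\zz$, with $\xi_{p+L}=t^e\xi_p$. We view them as exponentials of weights of affine $\mathfrak{gl}_L$, the simple roots being $\xi_j/\xi_{j+1}$ for $j\in\zz/L$. Let $\sigma_j$ be the simple reflections. Normalize the fundamental weights $\varpi_p$, for $p\in\zz$, so that $\exp\varpi_p=\xi_p\exp\varpi_{p-1}$. Thus $\sigma_j$ fixes $\varpi_p$ unless $j\equiv p$. Put
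$$D_jg=\frac{\xi_jg-\xi_{j+1}\sigma_jg}{\xi_j-\xi_{j+1}},\qquad\bar D_j=D_j-1 .$$
Both sets of operators satisfy the braid relations, and $D_w=\sum_{w'\le w}\bar D_{w'}$. We have $\bar D_j\bar D_w=\bar D_{\sigma_jw}$ if $\sigma_jw>w$, and $\bar D_j\bar D_w=-\bar D_w$ otherwise.

For $I\subsetneq\zz/L$, let $D_I$ be the product of the $D_j$ with $j\in I$, where $D_{j+1}$ stands to the left of $D_j$ whenever both occur. Define $\bar D_I$ in the same way, so that $D_I=\sum_{I'\subset I}\bar D_{I'}$. Put
$$Z=\sum_{I\subsetneq\zz/L}\bar D_I .$$
Let $\cone$ be the $\nn[t,t^{-1}]$-span of the elements $\bar D_w\exp\varpi$ with $\varpi$ dominant.

We use two results on crystals. First, $D_w\exp\varpi$ is the character of the Demazure crystal $B_w(\varpi)$. This set is stable under the crystal operators that raise weights, and it is the disjoint union of the \emph{atoms} indexed by $w'\le w$, whose characters are $\bar D_{w'}\exp\varpi$ \cite{kashiwara}, \cite{littelmann}. Second, the tensor product of a highest weight element with a Demazure crystal is a disjoint union of Demazure crystals \cite{llm}, \cite{joseph}.

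\begin{lemma}\label{cone}
The set $\cone$ is stable under each $D_j$, under multiplication by $\exp\varpi$ for $\varpi$ dominant, and under $Z$. If an element of $\cone$ is invariant under a proper subset of the $\sigma_j$, then it is a nonnegative combination of irreducible characters of the corresponding Levi subalgebra.
\end{lemma}

\begin{proof}
The first claim holds because $D_j\bar D_w$ is $\bar D_w+\bar D_{\sigma_jw}$ or $0$. For the second, an atom is the difference between a Demazure crystal and a union of Demazure crystals. After tensoring with a highest weight element, both of these become unions of atoms, and hence so does their difference.

For the third claim we expand $Z\bar D_w$. View $v=w^{-1}$ as a permutation of $\zz$ with $v(j+L)=v(j)+L$. Then $\sigma_jw>w$ if and only if $v(j)<v(j+1)$, and passing to $\sigma_jw$ swaps these two values. Let $[j]\in\{1,\dots,L\}$ be the residue of $j$. Group the sets $I$ by the index $k\in\{1,\dots,L\}$ that maximizes $v(k)$ subject to $k-1\notin I$. This gives
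$$Z=\sum_{k=1}^L\tau_{k+L-2}\cdots\tau_{k+1}\tau_k,\qquad
\tau_j=\begin{cases}\bar D_j&\text{if }v([j+1])>v(k),\\ D_j&\text{otherwise.}\end{cases}$$
Fix $k$ and apply the factors to $\bar D_w$ one at a time. Just before $\tau_j$ acts, each surviving term has some value $\theta$ at $j$ and still has the value $v(j+1)$ at $j+1$. A minus sign can arise only if $\tau_j=\bar D_j$ and $\theta>v(j+1)$.

While $j<L$ we have $\theta=v(k)$. Indeed, if $\tau_j=\bar D_j$ then $v(j+1)>\theta$ and the two values are swapped, while if $\tau_j=D_j$ the term is killed. For $j\ge L$ we have $v(j+1)=v([j+1])+L$, and the inequality $\theta<v(k)+L$ persists. Indeed, if $\tau_j=\bar D_j$ then $v(j+1)>v(k)+L>\theta$ and the values are swapped. If $\tau_j=D_j$, the next value of $\theta$ is $\theta$ or $v(j+1)$, and both are less than $v(k)+L$. So no minus sign arises.

For the last claim, let $w_0$ be the longest element of the subgroup. Then $D_{w_0}$ fixes the given element. It sends the character of a Demazure crystal to the character of its closure under the lowering operators of the Levi. That is the sum of the irreducible Levi characters indexed by the Levi-highest elements of the original crystal. By M\"obius inversion the same description holds for atoms.
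\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Let $\bp=(p_i)_{i\in\zz}$ be a decreasing sequence of integers with $p_{i+e}=p_i-L$ and with large gaps. Write $g|_\bp$ for the specialization
$$X_i=t^i(\xi_{p_i+1}+\dots+\xi_{p_{i-1}}).$$
Let $\bp+T$ be obtained by adding $1$ to $p_i$ whenever $i\in T$ modulo $e$. Write $\opA_i^\alpha$ for the coefficient of $z_i^\alpha$ in $\opA_{\{i\}}(z)$.

For $\alpha\ge0$, the bialternant formula gives
$$s_{(\alpha,\nu)}(\xi_1,\dots,\xi_k)=D_{k-1}\cdots D_1\big(\xi_1^\alpha s_\nu(\xi_2,\dots,\xi_k)\big).$$
Passing from $\bp$ to $\bp+\{i\}$ removes the variable $t^i\xi_{p_i+1}$ from $X_i$ and adds $t$ times that variable to $X_{i+1}$. Hence
\begin{equation}\label{single}
(\opA_i^\alpha g)|_\bp=t^{i\alpha}D_{p_{i-1}-1}\cdots D_{p_i+1}\big(\xi_{p_i+1}^\alpha\,g|_{\bp+\{i\}}\big).
\end{equation}
These Demazure operators commute with every $\exp\varpi_{p_j}$, and $\xi_{p_i+1}\exp\varpi_{p_i}=\exp\varpi_{p_i+1}$.

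We show by induction on $m$ that, for $\nu=\lambda_{<m}$ and all $\bp$ with large enough gaps,
$$F(\nu,\bp)=\exp\Big(\sum_{i=0}^{e-1}\nu^{(i)}_1\varpi_{p_i}\Big)H_\nu|_\bp$$
lies in $\cone$. This is clear for $m=m_0$. Let $\nu=\lambda_{<m}$ and $\nu'=\lambda_{<m+1}$. Let $T$ and $\alpha_i$ be as in Section \ref{operators}, and let $\bp'=\bp+T$. Since $\alpha_i\ge\nu^{(i)}_1$, Lemma \ref{cone} shows that
$$G=\exp\Big(\sum_{i\in T}(\alpha_i-\nu_1^{(i)})\varpi_{p'_i}\Big)F(\nu,\bp')\in\cone .$$

A product of the operators $\opA_{\{i\}}(z_i)$ over $i\in T$ is given by the formula for $\opA_T(z)$, except that the factor $\kappa_i=(1-tz_i/z_{i-1})^{-1}$ is present only when the operator for $i-1$ acts after the operator for $i$. If $T\ne\zz/e$, we can order the product so that all the factors of $\kappa_T$ are present. By Equation \ref{single}, $F(\nu',\bp)$ is then obtained from $G$ by Demazure operators and a power of $t$. So it lies in $\cone$.

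Now let $T=\zz/e$. Since $\prod_i(1-\kappa_i^{-1})=t^e$,
$$(1-t^e)\kappa_T=\prod_i\kappa_i-\prod_i(\kappa_i-1)=\sum_{J\subsetneq\zz/e}(-1)^{e-|J|-1}\prod_{i\in J}\kappa_i .$$
Consider the operator obtained from $\opA_T(z)$ by keeping only the $\kappa_i$ with $i\in J$. If $J\neq\emptyset$, it is a product of the $\opA_{\{i\}}(z_i)$ in some order. In that product, $\kappa_i$ is present exactly when $p_{i-1}$ has already been increased at the point where Equation \ref{single} is used for $i$. This lengthens the string of Demazure operators by $D_{p_{i-1}}$. So this operator contributes $D_{I(J)}G$, where $I(J)$ is the complement of $\{p_{i-1}:i\notin J\}$ in $\zz/L$. We have dropped a power of $t$ that does not depend on $J$. The same holds for $J=\emptyset$, by applying the bialternant formula to all $e$ alphabets at once.

Expand each $D_{I(J)}$ in the $\bar D_I$ and sum over $J$. Up to a power of $t$ we get
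$$F(\nu',\bp)=\sum_I\bar D_IG,$$
summed over the sets $I$ that do not contain all the $p_i$. A proper subset $I$ that does contain all the $p_i$ has an element $j$ with $j-1\notin I$. Then $j\not\equiv p_i+1$ for every $i$, so $G$ is invariant under $\sigma_j$ and $\bar D_jG=0$. The factor $\bar D_j$ can be moved to the right end of $\bar D_I$, so $\bar D_IG=0$. Hence the sum is $ZG$, which lies in $\cone$ by Lemma \ref{cone}. This completes the induction.

Finally, $F(\lambda,\bp)$ is invariant under the $\sigma_j$ with $j$ not congruent to any $p_i$. By the last claim of Lemma \ref{cone}, $H_\lambda|_\bp$ is a nonnegative combination of products of Schur polynomials in the $e$ sets of variables. When the gaps are at least $n$, the $s_\mu|_\bp$ are linearly independent. So $K_{\mu,\lambda}\in\nn[t]$, and Equation \ref{answer} finishes the proof of Theorem \ref{main}. \qed

\section{The occurrences of $\wedge^jV$}

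Let $W=G(e,1,n)$ and $c=(1,0,\dots,0)$. Apart from Lemma \ref{trivial}, this section follows the argument for types $B_n$ and $C_n$ in \cite{sommers}.

\subsection{The trivial character}

\begin{lemma}\label{trivial}
$\langle Q_\chi,1\rangle$ is $1$ if $\chi$ is special and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $\chi=\chi^\lambda$. By Proposition \ref{lower}, $H_\lambda=\sum_{\mu\preceq\lambda}u_\mu(t)E^{-1}\chi^\mu$, where the $u_\mu$ are polynomials with $u_\lambda(0)=1$ and $u_\mu(0)=0$ for $\mu\ne\lambda$. Now $\langle E^{-1}\chi^\mu,1\rangle$ is the graded multiplicity of $\chi^\mu$ in $S^*(V)$. Its lowest term is $t^{b(\chi^\mu)}$, and $b(\chi^\mu)\ge a(\mu)\ge a(\lambda)$ by Lemma \ref{abound}. So, modulo $t^{a(\lambda)+1}$, the polynomial $\langle H_\lambda,1\rangle$ is $t^{a(\lambda)}$ if $\chi$ is special and $0$ otherwise. By Proposition \ref{upper} its degree is at most $a(\lambda)$.
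\end{proof}

\subsection{Proof of Theorem \ref{wedge}}
Give the box in row $r$ and column $s$ of $\lambda^{(i)}$ the content $s-r+c_i$. Then $\Phi_m(\lambda)-\Phi_m(\emptyset)$ counts the boxes of content greater than $m$, and the least content is $1-k(\lambda)$. Hence $\lambda\preceq\mu$ implies $k(\lambda)\ge k(\mu)$. In particular $k$ is constant on families.

Put $\Pi_k=\prod_{j=0}^{k-1}(1+yq^{1+ej})$, and
$$g_\chi=\sum_j\langle Q_\chi,\wedge^jV\rangle y^j,\qquad h_\chi=\sum_{\chi'}\Lambda_{\chi,\chi'}g_{\chi'}.$$
Take $\psi'=\wedge^jV$ in Equation \ref{orth}, multiply by $y^j$ and sum over $j$. The result is
\begin{equation}\label{sum}
\gamma\cdot\frac1{|W|}\sum_w\psi(w)\frac{\det(1+yw)}{\det(1-tw)}=q^{a(\psi)}h_\psi+\sum_{\chi\prec\psi}\langle Q_\chi,\psi\rangle h_\chi .
\end{equation}
For $\psi=\chi^\lambda$, the average on the left is known \cite{koike}, \cite[\S3]{rss}. It is the product, over the boxes $(r,s)$ of all the $\lambda^{(i)}$, of
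\begin{equation}\label{hook}
\frac{t^{e(r-1)}+yt^{es-1}}{1-t^{eh}}\quad(i=0),\qquad
t^{e-i}\,\frac{t^{e(r-1)}+yt^{e(s-1)-1}}{1-t^{eh}}\quad(1\le i\le e-1),
\end{equation}
where $h$ is the hook length of the box. The boxes with $s=1$ show that it is divisible by $\Pi_{k(\lambda)}$ in $\qq(q)[y]$.

Every $\chi\prec\psi$ has $k(\chi)\ge k(\psi)$. So, by upward induction on $\preceq$, Equation \ref{sum} shows that $\Pi_{k(\psi)}$ divides $h_\psi$. Each diagonal block of $\Lambda$ is invertible, so $\Pi_{k(\chi)}$ divides $g_\chi$.

On the other hand, $\wedge^jV$ has the label $([n-j],[1^j],\emptyset,\dots,\emptyset)$, for which $k=j$. It can therefore occur in $Q_\chi$ only if $j\le k(\chi)$. Thus $g_\chi$ has degree at most $k(\chi)$ in $y$, and so $g_\chi=\langle Q_\chi,1\rangle\,\Pi_{k(\chi)}$. Lemma \ref{trivial} completes the proof. \qed

\begin{corollary}\label{steinberg}
For $W=G(e,1,n)$,
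$$\sum_{\chi\ \mathrm{special}}\Lambda_{\chi,\chi}\prod_{j=0}^{k(\chi)-1}(1+yq^{1+ej})=q^N\prod_{i=1}^n(q^{ei-1}+y).$$
\end{corollary}

\begin{proof}
Take $\psi=1$ in Equation \ref{sum} and evaluate the left side by \eqref{hook}. By Theorem \ref{wedge}, only special characters contribute on the right, and each family contains just one.
\end{proof}

\begin{remark}
For a Weyl group and special $\chi$, the polynomial $\Lambda_{\chi,\chi}$ counts the points of a special piece over $\mathbf F_q$ \cite{gm}, \cite{shoji:gm}. At $y=0$, Corollary \ref{steinberg} says that these polynomials add up to $q^{2N}$, which is the analog of Steinberg's count of nilpotent elements.
\end{remark}

\begin{remark}
The numbers $1,1+e,\dots,1+(k-1)e$ in Theorem \ref{wedge} are the Orlik-Solomon exponents of the restriction of the reflection arrangement of $G(e,1,n)$ to any flat of dimension $k$. So these exponents record the occurrences of $V$ here, as they do in Springer theory \cite{ls}, \cite{sommers}.
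\end{remark}

\begin{remark}
Three questions are not settled here. For the finitely many primitive spetsial groups, Conjecture \ref{conj} is a finite computation of the kind made in \cite{gm}, and we have not carried it out. For $G(e,e,n)$, nonnegativity of $Q_\chi$ follows from Section \ref{sec:pos} when $\chi$ extends to $G(e,1,n)$, but we have not proved it for the other characters. Finally, \cite{shoji:I} also considers symbols whose rows have gaps of at least $r\ge2$, and the proof of Proposition \ref{lower} does not cover them.
\end{remark}

\end{document}
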